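\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{Fitting height of finite soluble groups with a triple factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Finite soluble group; triple factorization; Fitting height; Hall--Higman type theorems}

\begin{abstract}
Let $G=AB=BC=CA$ be a finite soluble group, where $A,B,C$ are non-trivial subgroups, and let $n=h(A)+h(B)+h(C)$ be the sum of their Fitting heights. Busetto and Jabara proved that $h(G)\leq n-2$ when the factors are Hall subgroups. We prove this inequality for arbitrary factors, provided that $|G|$ is not divisible by any prime from an explicit finite set $\sigma(n)$. Without this proviso, the same bound holds for a Hall $\sigma(n)'$-subgroup of $G$. The bound is attained for every triple of Fitting heights and every pair of primes.
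\end{abstract}
\maketitle

\section{Introduction}

A group $G$ has a \emph{triple factorization} if $G=AB=BC=CA$ for some subgroups $A,B,C$. All groups in this paper are finite, and $h(G)$ denotes the Fitting height of a soluble group $G$. A product of two nilpotent groups can have any Fitting height, as groups of order $p^aq^b$ show. A third factor changes the situation. By a theorem of Kegel~\cite{keg}, if $A,B,C$ are nilpotent, then so is $G$. Kazarin~\cite{kaz} deduced from the classification of finite simple groups that if $A,B,C$ are soluble, then so is $G$.

This leads to the problem of bounding $h(G)$ in terms of $h(A)$, $h(B)$, $h(C)$. If two of the factors are nilpotent, then $G$ has the Fitting height of the third one, by a theorem of Peterson on saturated formations; see~\cite[\S\,2.5]{afg}. For a product of two subgroups of coprime orders, Casolo, Jabara, and Spiga~\cite{cjs} obtained bounds that also involve the derived length of a factor. Busetto and Jabara~\cite{bj} proved that
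\begin{equation}\label{e-bj}
h(G)\leq h(A)+h(B)+h(C)-2
\end{equation}
for a triple factorization by non-trivial Hall subgroups. The problem of extending \eqref{e-bj} to arbitrary triple factorizations goes back to their paper.

With Hall factors, every chief factor of $G$ is covered by two of the three subgroups. In general a chief factor need not be covered by any of them (see Remark~\ref{r-small}). In this paper we remove all restrictions on the factors and obtain \eqref{e-bj} outside a finite set of primes. Let $\sigma(n)$ denote the set of primes not exceeding $2^{7^n}$.

\begin{theorem}\label{t1}
Let $G=AB=BC=CA$ be a finite soluble group, where $A,B,C$ are non-trivial subgroups, and let $n=h(A)+h(B)+h(C)$. Then a Hall $\sigma(n)'$-subgroup of $G$ has Fitting height at most $n-2$. In particular, \eqref{e-bj} holds if $G$ is a $\sigma(n)'$-group.
\end{theorem}

The bound cannot be lowered for any values of the three heights, however many primes are excluded.

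\begin{theorem}\label{t2}
For any positive integers $a,b,c$ and any primes $p\ne q$ there is a $\{p,q\}$-group $G=AB=BC=CA$ with $h(A)=a$, $h(B)=b$, $h(C)=c$, and $h(G)=a+b+c-2$.
\end{theorem}

Theorem~\ref{t1} falls short of a complete solution of the problem: we do not prove \eqref{e-bj} for groups whose order has prime divisors in $\sigma(n)$. On the other hand, we know of no earlier bound for $h(G)$ in terms of $n$ for arbitrary factors, even with small primes excluded.

The proof of Theorem~\ref{t1} uses a sequence of transitive actions of $G$ in which the Fitting height of the induced group goes down by one at each stage. In each factor we keep a normal subgroup that fixes a definite proportion of the points. From a transitive action we construct an action on an affine space, where the factorization allows us to enlarge one of these normal subgroups. A Hall--Higman type estimate for fixed subspaces then takes us back to a transitive action. A factor $X$ admits at most $h(X)$ such enlargements, and counting them gives the bound.

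\section{Preliminaries}

Groups act on the right. The group induced by $G$ on a $G$-set $\Omega$ or on a module $V$ is denoted by $G^\Omega$ or $G^V$. For $Q\leq G$, let $f(Q,\Omega)$ be the proportion of the points of $\Omega$ fixed by the whole of $Q$, and for $V\ne0$ let
$$
f(Q,V)=\dim C_V(Q)/\dim V.
$$
The latter number is unchanged by an extension of the ground field. It does not exceed the mean of the corresponding numbers for the composition factors of $V$, weighted by their dimensions. The \emph{density} of $\Delta\subseteq\Omega$ is $|\Delta|/|\Omega|$.

The following facts are standard.

\begin{lemma}\label{l-av}
Let $G$ act transitively on $\Omega$, and let $\Delta,\Delta'$ be subsets of densities $\delta,\delta'$.
\begin{enumerate}
\item[\rm (a)] For some $g\in G$ the set $\Delta\cap\Delta'g$ has density at least $\delta\delta'$.
\item[\rm (b)] If $\Omega$ is mapped $G$-equivariantly onto a spanning set of a module $S$, then the image of $\Delta$ spans a subspace of dimension at least $\delta\dim S$.
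\item[\rm (c)] If $G=AB$, the set $\Delta$ is $A$-invariant, and $\Delta'$ is $B$-invariant, then $\Delta\cap\Delta'$ has density $\delta\delta'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The mean of the density of $\Delta\cap\Delta'g$ over $g\in G$ is $\delta\delta'$, which gives (a). For (b), apply (a) to a set $\Delta'$ that is mapped bijectively onto a basis. In (c) we have $\Delta\cap\Delta'ba=(\Delta\cap\Delta')a$ for $a\in A$, $b\in B$, so the density does not depend on $g$.
\end{proof}

If $G=AB$, then $G=A^xB^y$ for all $x,y\in G$; see~\cite[\S\,1.3]{afg}. Hence the three factors of a triple factorization may be replaced by conjugates independently of one another.

Recall that a soluble primitive permutation group is a group of affine transformations of a space over some $\mathbb F_p$, and that its Fitting subgroup is the group of all translations, which is a self-centralizing minimal normal subgroup. In particular, the proportion of points fixed by a non-trivial element is at most $1/p$.

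With a transitive $G$-set $\Omega$ we associate a rooted \emph{tree} by choosing an unrefinable chain of subgroups from $G$ down to a point stabilizer. The vertices are the cosets of the members of the chain, ordered by inclusion, and the leaves are the points of~$\Omega$. The group $G$ is transitive on each level, and the stabilizer $G_v$ of a vertex $v$ acts primitively on the children of~$v$.

\section{Hall--Higman type estimates}\label{s-hh}

In this section and the next, $G$ is a soluble group such that all prime divisors of $|G|$ are at least $r\geq2$, and
$$
\e=\sqrt{2/r}\geq 1/r.
$$
The letter $k$ denotes an algebraically closed field, whose characteristic is allowed to divide $|G|$.

The first lemma is proved by estimating in two ways the dimension of a centralizer in a matrix algebra. This method is due to Hall and Higman~\cite{hh}; a recent version is~\cite[Lemma~3.2]{km}.

\begin{lemma}\label{l-prim}
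Suppose that $G$ is an irreducible primitive group of linear transformations of a space $V$ over $k$. Then $\dim C_V(g)\leq\e\dim V$ for every $1\ne g\in G$.
\end{lemma}

\begin{proof}
Put $d=\dim V$ and $c=\dim C_V(g)$, and let $Z$ be the subgroup of scalars in~$G$. We may assume that $g\notin Z$. By Clifford's theorem and primitivity, every abelian normal subgroup of $G$ lies in $Z$. Let $E/Z$ be a maximal abelian normal subgroup of $G/Z$. Then $Z(E)=Z$. Moreover, $C_G(E)=Z$, since a minimal normal subgroup $D/Z$ of $G/Z$ contained in $C_G(E)/Z$ would give a larger abelian normal subgroup $DE/Z$.

If $g$ centralizes $E/Z$, then $e^{-1}ge=\zeta g$ for some $e\in E$ and $1\ne\zeta\in Z$. The eigenspaces of $g$ for $1,\zeta,\zeta^2,\dots$ all have dimension $c$, so $c\leq d/r$.

Now let $g$ act non-trivially on $E/Z$. Commutation is a non-degenerate pairing on $E/Z$ with values in $k^\times$. Hence $|E/Z|$ is invertible in $k$, and every linear character of $E/Z$ has the form $x\mapsto[e,x]$. Therefore $\operatorname{End}V$ is the direct sum over $eZ\in E/Z$ of the subspaces
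$$
M_e=\{m\mid x^{-1}mx=[e,x]m\text{ for all }x\in E\}=eM_1 .
$$
These have equal dimensions, and conjugation by $g$ permutes them as it permutes the elements of $E/Z$. Each orbit contributes at most $\dim M_1$ to the dimension of the centralizer of $g$. The fixed elements of $E/Z$ form a subgroup of index at least $r$, and all other orbits have length at least $r$. Thus the centralizer of $g$ in $\operatorname{End}V$ has dimension at most $2d^2/r$. But it contains $\operatorname{Hom}(V/[V,g],C_V(g))$, which has dimension $c^2$.
\end{proof}

The next lemma passes from modules to permutation actions.

\begin{lemma}\label{l-set}
Let $V$ be an irreducible $kG$-module. There are a decomposition $V=V_1\oplus\dots\oplus V_m$ into subspaces transitively permuted by $G$ and a transitive $G$-set $\Omega$ with the same kernel as $V$, which have the following properties. For $Q\leq G$, let $U(Q)$ be the sum of those $V_i$ that are not centralized by $Q$, and put $s(Q)=\dim U(Q)/\dim V$. Then
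\begin{enumerate}
\item[\rm (a)] $[V,Q]$ is a subspace of codimension at most $\e\dim V$ in $U(Q)$;
\item[\rm (b)] $f(Q,\Omega)\geq 1-s(Q)\geq f(Q,V)-\e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a system of imprimitivity with $m$ as large as possible, so that the stabilizer of $V_i$ is irreducible and primitive on $V_i$. Let $W$ be the sum of a $Q$-orbit of summands contained in $U(Q)$. We claim that both $C_W(Q)$ and $W/[W,Q]$ have dimension at most $\e\dim W$. If the orbit is non-trivial, then it has length at least $r$, while both dimensions are at most $\dim V_1$. If $W=V_i$, the claim follows from Lemma~\ref{l-prim}, since $\dim W/[W,g]=\dim C_W(g)$ for $g\in Q$. This proves (a) and the second inequality in (b).

Let $\Omega$ be the $G$-orbit of a non-zero vector of $V_1$. It spans $V$ and is equally distributed among the $V_i$, which gives the remaining assertions.
\end{proof}

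We also need to pass in the opposite direction. It is essential that the estimate holds for every composition factor.

\begin{lemma}\label{l-mod}
Let $\Omega$ be a transitive $G$-set, and $V$ a composition factor of the permutation module $k\Omega$. Then $f(Q,V)\geq f(Q,\Omega)-\e$ for every $Q\leq G$.
\end{lemma}

\begin{proof}
In the tree of $\Omega$, call a vertex \emph{good} if $Q$ fixes it and all its children. For a $Q$-fixed vertex $v$, let $\tau(v)$ be the proportion of the leaves below $v$ that are joined to $v$ by a path consisting of good vertices.

Consider the $Q$-fixed vertices that are not good but all of whose ancestors are good. Their sets of leaves are disjoint, and in each of these sets the proportion of $Q$-fixed leaves is at most $1/r$. Hence the value of $\tau$ at the root is at least $f(Q,\Omega)-1/r$. It remains to show that
$$
f(Q,V)\geq\tau(v)
$$
for each $Q$-fixed vertex $v$ and each composition factor $V$ of the permutation module of $G_v$ on the leaves below $v$. We use induction starting from the leaves, where this is obvious.

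If $v$ is not good, then $\tau(v)=0$. Otherwise $Q$ lies in the kernel $T$ of the action of $G_v$ on the children $w$ of $v$. The module $V$ is a composition factor of an induced module $I=\bigoplus_wM_w$, where each $M_w$ is a composition factor of the permutation module of $G_w$ on the leaves below $w$. By Clifford's theorem, $I|_T$ is completely reducible, and its irreducible constituents form a single $G_v$-orbit. They have equal multiplicities in $I|_T$, and also in $V|_T$. Since $Q\leq T$, it follows that $f(Q,V)=f(Q,I)$. The latter is the mean of the numbers $f(Q,M_w)\geq\tau(w)$, and the mean of the $\tau(w)$ is $\tau(v)$.
\end{proof}

\section{Reduction of the Fitting height}\label{s-red}

We begin with a consequence of a single factorization. For $Q_A=Q_B=1$ it is essentially a form of the familiar fact that $O_{p'}(A)$ and $O_{p'}(B)$ generate a $p'$-group; cf.~\cite[\S\,1.3]{afg}.

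\begin{lemma}\label{l-aff}
Let $G=AB$ act by affine transformations on an affine space $\mathcal N$ over $\mathbb F_p$ with translation space $N$, and suppose that every translation is induced by an element of $G$. For $X\in\{A,B\}$ let $Q_X\trianglelefteq X$, and let $S_X$ be an $X$-submodule of $N^*$ such that the affine functions with linear part in $S_X$ are $Q_X$-invariant. Define $R_X/Q_X=O_{p'}(X/Q_X)$ and
$$
W_X=\begin{cases}[S_X,R_X]&\text{if }R_X\ne X,\\ S_X&\text{if }R_X=X.\end{cases}
$$
Then $W_A\cap W_B=0$.
\end{lemma}

\begin{proof}
We first show that an affine function with linear part in $W_X$ is constant on some non-empty $X$-invariant subset of $\mathcal N$. The group $X$ acts on the quotient of $\mathcal N$ by the annihilator of $S_X$, and $Q_X$ acts trivially on it. Thus $R_X$ acts on this quotient as a $p'$-group, and so has a fixed point. If $R_X=X$, we take the inverse image of this point. Otherwise we take the inverse image of the set of all fixed points of $R_X$. This set is an $X$-invariant affine subspace whose direction is annihilated by $[S_X,R_X]$.

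Suppose that an affine function $\eta$ has a non-zero linear part in $W_A\cap W_B$. Then $\eta$ is constant on a non-empty $A$-invariant set $\Delta$ and on a non-empty $B$-invariant set $\Delta'$. Choose $x\in G$ inducing a translation such that the values of $\eta$ on $\Delta$ and $\Delta'x$ are different. Then $\Delta\cap\Delta'x$ is empty, contrary to Lemma~\ref{l-av}(c) for $G=AB^x$.
\end{proof}

In the rest of the section $G=AB=BC=CA$, and a \emph{factor} is one of the three subgroups $A,B,C$. The next proposition provides the first action in our sequence.

\begin{proposition}\label{p-first}
Let $h(G)\geq2$. There are a prime $p$ and a transitive $G$-set $\Omega$ such that $h(G^\Omega)=h(G)-1$ and $O_p(G^\Omega)=1$, while at least two of the factors $X$ satisfy
$$
O_{p'}(X)\ne X\qquad\text{and}\qquad f(O_{p'}(X),\Omega)\geq1-\sqrt{2\e}.
$$
\end{proposition}

\begin{proof}
A quotient of $G$ of least order with Fitting height $h(G)$ has a unique minimal normal subgroup $N$ and trivial Frattini subgroup. It is therefore a primitive affine group with translation space $N$, say over $\mathbb F_p$. Let $V$ be an irreducible submodule of $N^*\otimes\overline{\mathbb F}_p$. It has the same kernel as $N$, so $h(G^V)=h(G)-1$ and $O_p(G^V)=1$. Take $\Omega$ from Lemma~\ref{l-set}.

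Apply Lemma~\ref{l-aff} to each pair of factors with $Q_X=1$ and $S_X=N^*$, so that $R_X=O_{p'}(X)$. If, say, $R_A=A$, then $W_B=W_C=0$. Hence $R_B\ne B$ and $R_C\ne C$, and both $R_B$ and $R_C$ centralize $V$, as required.

Otherwise $R_X\ne X$ for all three factors, and $[V,R_A]\cap[V,R_B]=0$. By Lemma~\ref{l-set}(a),
$$
\dim(U(R_A)\cap U(R_B))\leq2\e\dim V.
$$
The set of summands not centralized by $R_X$ is $X$-invariant, so Lemma~\ref{l-av}(c) gives $s(R_A)s(R_B)\leq2\e$. The same holds for the other two pairs. Thus at most one of the numbers $s(R_X)$ exceeds $\sqrt{2\e}$, and Lemma~\ref{l-set}(b) applies.
\end{proof}

At the later stages the affine space has to be constructed from a given permutation action.

\begin{lemma}\label{l-func}
Let $\Omega$ be a transitive $G$-set with $h(G^\Omega)=l\geq2$, and let $Q\leq G$ satisfy $f(Q,\Omega)\geq\delta\geq\e$. Then there are a prime $p$ with $O_p(G^\Omega)\ne1$ and an affine action of $G$ on a space $\mathcal N$ over $\mathbb F_p$, with translation space $N$, such that
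\begin{enumerate}
\item[\rm (a)] every translation is induced by an element of $G$;
\item[\rm (b)] $h(G^V)=l-1$ for each composition factor $V$ of $N^*\otimes\overline{\mathbb F}_p$;
\item[\rm (c)] some $G$-orbit $\Sigma$ of non-constant affine functions on $\mathcal N$ satisfies $f(Q,\Sigma)\geq\delta^2-3\e$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $G=G^\Omega$. Let $E>D$ be the last two non-trivial terms of the lower nilpotent series of $G$. Thus $D$ and $E/D$ are nilpotent and $D=[D,E]$. Let $P\ne1$ be a Sylow $p$-subgroup of $D$, and $Y$ a Hall $p'$-subgroup of $E$. Then $P$ and $M=YP=YD$ are normal in $G$. We have $P=[P,E]$, while $E$ acts as a $p$-group on $P/[P,Y]\Phi(P)$. So this quotient is trivial, which means that
\begin{equation}\label{e-fpf}
\text{no non-zero homomorphism $P\to\mathbb F_p$ is fixed by $Y$.}
\end{equation}

Let $\Lambda$ be the last level of the tree of $\Omega$ on which $P$ acts trivially. For $v\in\Lambda$, the group $P$ induces a non-trivial normal $p$-subgroup of the primitive group induced by $G_v$ on the set $\mathcal U_v$ of children of $v$. Hence $\mathcal U_v$ is an affine space over $\mathbb F_p$ whose translations are precisely the permutations induced by $P$. Therefore $G$ acts affinely on $\mathcal U=\prod_{v\in\Lambda}\mathcal U_v$, with $P$ acting by translations.

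Let $K$ be the fixed subspace of $Y$ in the translation space of $\mathcal U$. It is also the fixed subspace of $M$, and so is $G$-invariant. By coprimeness, $Y$ has exactly one fixed point $o$ in $\mathcal U/K$. Since $G=N_G(Y)P$ by the Frattini argument, the affine subspace $\mathcal N=oP$ is $G$-invariant, and it satisfies (a). Its translation space $N$ is a quotient of $P/\Phi(P)$, so $D$ centralizes $N$. By \eqref{e-fpf} and coprimeness, $Y$ acts non-trivially on each composition factor of $N^*\otimes\overline{\mathbb F}_p$, and hence so does $E$. This proves~(b).

As before, call $v\in\Lambda$ good if $Q$ fixes $v$ and all its children. Below a vertex that is not good, the proportion of $Q$-fixed leaves is at most $1/r$. Hence the good vertices have density at least $\delta-\e$ in $\Lambda$.

Choose uniformly at random a vertex $v\in\Lambda$, a non-constant affine function $\xi$ on $\mathcal U_v$, and, independently, an element $y\in M$. Regard $\xi$ as a function on $\mathcal U$, and put
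$$
\eta=\xi-\xi^y.
$$
Since $y$ centralizes $K$, the linear part of $\eta$ vanishes on $K$. Thus $\eta$ defines a random affine function on $\mathcal N$, whose distribution is $G$-invariant.

Let $\lambda\colon P\to\mathbb F_p$ be the non-zero homomorphism given by $\lambda(x)=\xi(ux)-\xi(u)$ for $u\in\mathcal U$. The function $\eta$ is constant on $\mathcal N$ only if $\lambda^y=\lambda$. By \eqref{e-fpf} this has probability at most $1/r$.

If both $v$ and $vy$ are good, then $Q$ fixes $\eta$. The probability of this event is the mean, over the $M$-orbits on $\Lambda$, of the square of the density of good vertices in the orbit. It is therefore at least $(\delta-\e)^2$.

So $\eta$ is non-constant and $Q$-fixed with probability at least $\delta^2-3\e$. As the distribution is uniform on each $G$-orbit of functions, (c) follows.
\end{proof}

\begin{proposition}\label{p-step}
Let $Q_X\trianglelefteq X$ for each factor $X$, and let $Q=\langle Q_A,Q_B,Q_C\rangle$. Let $\Omega$ be a transitive $G$-set with $h(G^\Omega)=l\geq2$ and $f(Q,\Omega)\geq\delta\geq\e$. Put $\rho=\delta^2-3\e$. Then there are a prime $p$ with $O_p(G^\Omega)\ne1$ and a non-zero $\overline{\mathbb F}_pG$-module $S$ with the following properties.
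\begin{enumerate}
\item[\rm (a)] Each composition factor $V$ of $S$ satisfies
$$
h(G^V)=l-1,\qquad O_p(G^V)=1,\qquad f(Q,V)\geq\rho-\e.
$$
\item[\rm (b)] Define $R_X/Q_X=O_{p'}(X/Q_X)$. For a module $V$, put $e_X(V)=f(R_X,V)$ if $R_X\ne X$, and $e_X(V)=0$ otherwise. Then the sum of any two of the numbers $e_A(S)$, $e_B(S)$, $e_C(S)$ is at least $\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $p$, $\mathcal N$, $N$, $\Sigma$ from Lemma~\ref{l-func}. Let $L\leq N^*$ be spanned by the linear parts of the functions in $\Sigma$, and let $S=L\otimes\overline{\mathbb F}_p$. This is a quotient of the permutation module on $\Sigma$. Hence (a) follows from Lemmas~\ref{l-func} and~\ref{l-mod} and the irreducibility of $V$.

Let $S_X$ consist of the elements of $L$ that are linear parts of $Q_X$-invariant affine functions. This is an $X$-submodule satisfying the hypothesis of Lemma~\ref{l-aff}; define $W_X$ as in that lemma. The intersection $S_A\cap S_B$ contains the linear parts of all $Q$-fixed members of $\Sigma$, so its dimension is at least $\rho\dim L$ by Lemma~\ref{l-av}(b). By Lemma~\ref{l-aff} it embeds in $S_A/W_A\oplus S_B/W_B$.

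If $R_X=X$, then $S_X/W_X=0$. Otherwise $S_X/W_X\cong C_{S_X}(R_X)$, because $R_X$ acts on $S_X$ as a $p'$-group. In both cases $\dim S_X/W_X\leq e_X(S)\dim L$. Hence $e_A(S)+e_B(S)\geq\rho$, and likewise for the other pairs.
\end{proof}

\section{Proof of Theorem~\ref{t1}}

\begin{proof}[Proof of Theorem~\ref{t1}]
Note that $n\geq3$. First let $G$ be a $\sigma(n)'$-group. The results of Sections~\ref{s-hh} and~\ref{s-red} apply with $r=2^{7^n}$, so that
$$
\e\leq8^{-7^{n-1}}.
$$
Suppose that $h=h(G)\geq n-1$.

Initially we put $Q_X=1$ for each factor $X$. To \emph{promote} $X$ at a prime $p$ means to replace $Q_X$ by $R_X$, where $R_X/Q_X=O_{p'}(X/Q_X)$, and to give $X$ the \emph{label}~$p$ in place of any previous label. A promotion is allowed only if $R_X\ne X$ and the current label of $X$, if there is one, differs from $p$.

After a promotion at $p$, the group $X/Q_X$ is non-trivial and its Fitting subgroup is a $p$-group. The next promotion factors out this Fitting subgroup. Hence $X$ can be promoted at most $h(X)$ times, and there are at most $n$ promotions altogether. We obtain a contradiction by making $n+1$ promotions in $n-1$ stages: two at each of the first two stages, and one at every later stage.

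The promotions of stage $i$ are made at a prime $p_i$. Unless it is the last one, this stage also produces a transitive $G$-set $\Omega_i$ such that
\begin{equation}\label{e-inv}
h(G^{\Omega_i})=h-i,\qquad O_{p_i}(G^{\Omega_i})=1,\qquad f(Q_X,\Omega_i)\geq\delta_i\ \text{ for each factor }X,
\end{equation}
where $\delta_1=1-\sqrt{2\e}$ and $\delta_i=8^{-7^{i-2}}$ for $i\geq2$. For $i\geq2$ we shall have $O_{p_i}(G^{\Omega_{i-1}})\ne1$, and hence $p_i\ne p_{i-1}$. We first describe the stages on the assumption that $h(G^{\Omega_{i-1}})\geq2$ at each stage $i\geq2$.

\smallskip
\emph{Stage $1$.} Take $p_1$ and $\Omega_1$ from Proposition~\ref{p-first}, and promote two factors given by that proposition.

\smallskip
\emph{Stage $2$.} The subgroup $Q=\langle Q_A,Q_B,Q_C\rangle$ satisfies $f(Q,\Omega_1)\geq1-2\sqrt{2\e}>0.99$. So Proposition~\ref{p-step} applies with $\rho\geq0.9$ and gives a prime $p_2$ and a module $S$. Adding the three inequalities of part (b), we get $e_A(S)+e_B(S)+e_C(S)\geq1.35$. The same inequality holds for some composition factor $V$ of $S$. Since each $e_X(V)\leq1$, at least two of these numbers are at least $0.175$.

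We promote two such factors, and obtain $\Omega_2$ from $V$ by Lemma~\ref{l-set}. Then $f(Q_X,\Omega_2)$ is at least $0.175-\e$ for the promoted factors, and at least $\rho-2\e$ for the third one. Both numbers exceed $\delta_2=1/8$.

\smallskip
\emph{Stage $i\geq3$.} We maintain the following condition on the labels, which holds for $j=2$:
\begin{quote}
after stage $j$, at most two factors have the label $p_j$, and no other label occurs twice.
\end{quote}
Put $\delta=\delta_{i-1}$. By Lemma~\ref{l-av}(a), after replacing $B$ and $C$, together with $Q_B$ and $Q_C$, by suitable conjugates, we have $f(\langle Q_A,Q_B,Q_C\rangle,\Omega_{i-1})\geq\delta^3$. Proposition~\ref{p-step} gives a prime $p_i$ and a module $S$, with $\rho=\delta^6-3\e$.

If two factors have the label $p_{i-1}$, select these two. Otherwise select any two factors not labelled $p_i$, which is possible because this label occurs at most once. One of the selected factors, say $X$, satisfies $e_X(S)\geq\rho/2$, and so $e_X(V)\geq\rho/2>0$ for some composition factor $V$. We promote $X$. Our selection ensures that the condition on the labels holds after stage $i$.

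Obtain $\Omega_i$ from $V$ by Lemma~\ref{l-set}. Then $f(Q_X,\Omega_i)\geq\rho/2-\e$ for the promoted factor. For the other two, Proposition~\ref{p-step}(a) gives the lower bound $\rho-2\e$. Since $\delta\leq1/8$ and $\e\leq\delta^7$, we have
$$
\rho/2-\e=\tfrac12\delta^6-\tfrac52\e\geq4\delta^7-\tfrac52\delta^7\geq\delta^7=\delta_i,
$$
and therefore also $\rho-2\e\geq\delta_i$. Thus \eqref{e-inv} holds.

\smallskip
It remains to consider a stage $i$ with $h(G^{\Omega_{i-1}})=1$. This can happen only for $i=h=n-1$, that is, at the last stage. Here $G^{\Omega_{i-1}}$ is nilpotent and non-trivial, so all point stabilizers lie in a normal subgroup $G_0$ of $G$ of prime index $p_i$, and $O_{p_i}(G^{\Omega_{i-1}})\ne1$. Each $Q_X$ fixes a point and so lies in $G_0$, but at most one factor lies in $G_0$. For a factor $X\not\leq G_0$, the prime $p_i$ divides $|X/Q_X|$, whence $R_X\ne X$. So we can again promote two factors if $i=2$, and one of the two selected factors if $i\geq3$.

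We have made $n+1$ promotions. This contradiction proves the theorem for $\sigma(n)'$-groups.

\smallskip
Now let $G$ be arbitrary, put $\pi=\sigma(n)'$, and let $H$ be a Hall $\pi$-subgroup of $G$. After conjugating the factors we may assume that $X_0=X\cap H$ is a Hall $\pi$-subgroup of $X$ for each factor $X$. Then
$$
|A_0B_0|\geq\frac{|A|_\pi|B|_\pi}{|A\cap B|_\pi}=|G|_\pi ,
$$
so $H=A_0B_0$, and similarly $H=B_0C_0=C_0A_0$. If, say, $A_0=1$, then $H=B_0$ and $h(H)\leq h(B)\leq n-2$. Otherwise $n_0=h(A_0)+h(B_0)+h(C_0)$ is at most $n$, so $H$ is a $\sigma(n_0)'$-group, and the case already proved gives $h(H)\leq n_0-2\leq n-2$.
\end{proof}

\section{Proof of Theorem~\ref{t2}}

\begin{proof}[Proof of Theorem~\ref{t2}]
Put $h=a+b+c-2$. If $h=1$, take $G=A=B=C$ of order~$p$. Let $h\geq2$. Put $p_j=p$ for odd $j$ and $p_j=q$ for even $j$. Let $G_0=1$, and let $G_j=N_j\rtimes G_{j-1}$ be the regular wreath product of a group of order $p_j$ by $G_{j-1}$, with base group $N_j$. We take $G=G_h$.

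For $I\subseteq\{1,\dots,h\}$ the product $N_I=\prod_{j\in I}N_j$ is a subgroup, and $N_I\cap N_J=N_{I\cap J}$. Comparing orders, we see that $G=N_IN_J$ whenever $I\cup J=\{1,\dots,h\}$.

List the elements of a non-empty set $I$ in increasing order, and divide the list into maximal runs of numbers of the same parity. We claim that $F(N_I)$ is the product of the $N_j$ over the last run, so that $h(N_I)$ is the number of runs. Let $m=\max I$. Since $N_m$ is self-centralizing in $G_m$, the group $F(N_I)$ is a $p_m$-group. The product over the last run is a normal $p_m$-subgroup. By induction on the number of runs, the quotient by it has no non-trivial normal $p_m$-subgroup. This proves the claim, and in particular $h(G)=h$.

Consider the multigraph on three vertices $\alpha,\beta,\gamma$ with $a-1$ edges $\beta\gamma$, with $b-1$ edges $\gamma\alpha$, and with $c-1$ edges $\alpha\beta$. Its $h-1$ edges lie in a single connected component, and at most two vertices have odd degree. Hence it has an Euler trail $w_1,w_2,\dots,w_h$. Put $A=N_I$ for $I=\{j\mid w_j\ne\alpha\}$, and define $B$ and $C$ in the same way from $\beta$ and $\gamma$. Every index is omitted from just one of the three sets, so $G=AB=BC=CA$.

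No two consecutive indices are omitted from $I$. Thus the parity in the list of $I$ changes exactly at the pairs $j,j+1\in I$, which correspond to the edges $\beta\gamma$. Hence $h(A)=a$, and similarly $h(B)=b$ and $h(C)=c$.
\end{proof}

\begin{remark}\label{r-small}
The following example shows where small primes obstruct our argument. In $GL_2(5)$ take the scalar matrix $z=2$, of order $4$, and the pairwise anticommuting involutions
$$
x_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
x_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
x_3=\begin{pmatrix}0&2\\-2&0\end{pmatrix}.
$$
They generate a group $P$ of order $16$. Let $N=\mathbb F_5^2$ and $G=N\rtimes P$. The three subgroups $X_i=C_N(x_i)\langle z,x_i\rangle$ have order $40$ and intersect pairwise in $\langle z\rangle$, so they form a triple factorization of $G$. None of them covers the chief factor $N$. Moreover, $O_{5'}(X_i)=\langle x_i\rangle$ fixes only half of the dimension of $N$ for every $i$, whereas for large primes the proof of Proposition~\ref{p-first} shows that two of these three subgroups centralize almost all of it. This group does satisfy \eqref{e-bj}, and we know of no counterexample to that inequality.
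\end{remark}

\end{document}
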